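\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Sp}{{\mathbb S}^{n-1}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\B}{{\mathcal B}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{A short proof of $L^p$ solvability of the Stokes and Lam\'e problems on domains with a conical point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of a theorem of Dindo\v{s} and Maz'ya: on a bounded domain in $\R^n$, $n\ge3$, which is smooth except for one conical point, the Dirichlet problem for the Stokes and Lam\'e systems is uniquely solvable for data in $L^p$, $2-\varepsilon<p\le\infty$, and for continuous data. We obtain their value of $\varepsilon$, quoting about the systems only energy solvability and local regularity away from the vertex.
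\end{abstract}

\section{Introduction}

This paper concerns the system
\begin{equation}\label{sys}
-\Delta u+\nabla P=0,\qquad \dv u+\kappa P=0
\end{equation}
in a bounded domain $D\subset\R^n$, $n\ge3$. Here $\kappa=1-2\nu\ge0$, where $\nu$ is the Poisson ratio. It is the Stokes system if $\kappa=0$ and the Lam\'e system if $\kappa>0$.

In the $L^p$ Dirichlet problem one is given $f\in L^p(\partial D)$ and looks for a solution that tends to $f$ nontangentially almost everywhere, with the bound
$$\|u^*\|_{L^p(\partial D)}\le C\|f\|_{L^p(\partial D)}$$
on its nontangential maximal function. For continuous $f$ one wants $u$ to be continuous on $\overline D$ and bounded by $C\max|f|$.

On Lipschitz domains the problem was solved for $p$ near $2$ in \cite{DKV,FKV}. The range $2-\varepsilon<p\le\infty$ was reached for $n=3$ in \cite{DK,S1}, and the range $2-\varepsilon<p<\frac{2(n-1)}{n-3}+\varepsilon$ for $n\ge4$ in \cite{S2,Ki}. For three-dimensional domains with conical points or of polyhedral type, see \cite{MP,MR}.

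Dindo\v{s} and Maz'ya \cite{DM} obtained the range $2-\varepsilon<p\le\infty$ in every dimension when $\partial D$ is smooth except at one conical point, near which it need not be a Lipschitz graph. They first find a strip free of eigenvalues of an operator pencil. Kondrat'ev's asymptotic expansions and the theory of Green's matrices in infinite cones then give estimates for Green's function, which are transferred to $D$. Finally, the Poisson integral is split into three parts, which are treated by weak type bounds, the $L^p$ theory on $C^1$ domains and Marcinkiewicz interpolation.

We prove their theorem, with the same range of $p$, keeping only the first of these steps. Decay at the vertex comes from the spectral radius formula for the compact operator of dilation by $1/2$. One duality argument in the energy space then bounds $u$ pointwise by averages of $f$. This single inequality gives the $L^p$ estimates, the maximum estimate, nontangential convergence and continuity. We include a proof of uniqueness.

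The ingredients have the following sources. Theorem \ref{strip} is the part of \cite[Theorem 2.1]{DM} that we need. We prove it in full, from the same integral identities, which go back to Maz'ya and Plamenevskii \cite{MP}; one use of Poincar\'e's inequality replaces the constrained minimization in \cite{DM}. Deducing decay from compactness of a shift operator is an idea of Lax \cite{L}. Estimating averaged Green's functions by duality and local regularity is a known method, see \cite{HK,KK,CL}. The cutoff argument for uniqueness is modelled on the classical one for the Laplacian, see \cite{FJR}.

Section 2 treats solutions near the vertex and Section 3 contains the duality argument. The main result, Theorem \ref{main}, is stated and proved in Section 4.

\section{The Lam\'e and Stokes systems in a cone}

Let $\Omega\subset\Sp$ be an open set, not necessarily connected, with smooth nonempty boundary, and let $\K=\{r\omega:r>0,\ \omega\in\Omega\}$. Denote by $\Lambda>0$ the first Dirichlet eigenvalue of $-\Delta_{\Sp}$ on $\Omega$. The function
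$$\Phi(t)=t(t+n-2)+\frac{t(t+n)(2t+n-2)}{1+2\kappa-t}$$
is continuous and increasing on $[0,1)$, and $\Phi(0)=0$. Throughout the paper $\alpha$ is any fixed number such that
\begin{equation}\label{alpha}
0<\alpha<1,\qquad \Phi(\alpha)<\Lambda .
\end{equation}
These are exactly the exponents $0<\alpha<\min\{1,t(M)\}$ of \cite{DM}. Indeed, there $\Lambda=M(M+n-2)$, and the equation defining $t(M)$ is $\Phi(t)=\Lambda$ multiplied by $1+2\kappa-t$.

\begin{theorem}\label{strip}
Let $(u,P)$ be a complex-valued solution of \eqref{sys} in $\K$, smooth on $\overline\K\setminus\{0\}$, with $u=0$ on $\partial\K\setminus\{0\}$. If $u$ and $P$ are homogeneous of degrees $\lambda$ and $\lambda-1$, where $1-n/2<\re\lambda\le\alpha$, then $u=0$ and $P=0$.
\end{theorem}

\begin{proof}
Write $\lambda=t+i\tau$, $t_+=\max\{t,0\}$, and
$$\beta=2t+n-2>0,\qquad a=1+2\kappa-t>\kappa,\qquad \mu=a-i\tau,\qquad w=x\cdot u.$$
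In this proof integrals and $L^2$ norms are over $\Omega$, and the spherical gradient $\nabla_\omega$ acts on Cartesian components. A vector field $Y$ which is homogeneous of degree $m$ and vanishes on $\partial\K\setminus\{0\}$ satisfies
$$\int\dv Y=(m+n-1)\int x\cdot Y .$$

First take $Y=P\bar u$. Since $\dv Y=\Delta u\cdot\bar u-\kappa|P|^2$, we get
$$-\|\nabla_\omega u\|^2+\lambda(\lambda+n-2)\|u\|^2-\kappa\|P\|^2=\beta\int P\bar w,$$
and therefore
\begin{equation}\label{first}
\big(\Lambda-t(t+n-2)\big)\|u\|^2+\kappa\|P\|^2\le-\beta\re\int P\bar w .
\end{equation}

Next take $Y=u$, which gives $(\lambda+n-1)\int w=-\kappa\int P$. Extend $w$ by zero to $\Sp$, where the first nonzero eigenvalue of $-\Delta_{\Sp}$ is $n-1$. Since $(t+n-1)^2=(n-1)\beta+t^2+n-1$, we obtain
\begin{equation}\label{second}
A:=(n-1)\|w\|^2-\|\nabla_\omega w\|^2\le\frac{n-1}{|\Sp|}\Big|\int w\Big|^2\le\frac{\kappa^2}{\beta}\|P\|^2 .
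\end{equation}

Finally, $\Delta w=x\cdot\nabla P+2\dv u=-\mu P$, and $w$ has degree $\lambda+1$. Hence
$$-\mu\int P\bar w=A+\lambda(\lambda+n)\|w\|^2 .$$
Multiply by $\bar\mu$ and take real parts, noting that
$$\re\big[\bar\mu\lambda(\lambda+n)\big]=at(t+n)-\tau^2(a+2t+n)\le at_+(t+n).$$
Using \eqref{second}, $\|w\|\le\|u\|$ and then $|\mu|\ge a>\kappa$, we find
\begin{align*}
-\beta\re\int P\bar w&\le\frac{a}{|\mu|^2}\Big(\kappa^2\|P\|^2+\beta t_+(t+n)\|u\|^2\Big)\\
&\le\kappa\|P\|^2+\frac{\beta t_+(t+n)}{a}\|u\|^2 .
\end{align*}
Together with \eqref{first} this gives $(\Lambda-\Phi(t_+))\|u\|^2\le0$; for $t\le0$ we use $t(t+n-2)\le0$. Thus $u=0$ by \eqref{alpha}, and $P=-\Delta w/\mu=0$.
\end{proof}

From now on $D$ is a bounded domain which coincides with $\K$ near $0$ and has smooth boundary elsewhere. After a dilation we may assume that
$$D\cap B(0,2)=\K\cap B(0,2),\qquad |D|\ge2|B(0,1)| .$$
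We write $d(x)=\operatorname{dist}(x,\partial D)$, so that $d(x)\le|x|$. The outer normal is $N$ and the surface measure is $\sigma$. For $z\in\partial D$ and $r\le\diam D$ we have $\sigma(\partial D\cap B(z,r))\approx r^{n-1}$. Constants may depend on $D$, $\kappa$, $\alpha$ and the Lebesgue exponents.

The domain has the cone property: each $y\in D$ is the vertex of a finite circular cone of fixed shape and size contained in $D$. Near $0$ this holds because $\Omega$ is a union of small caps of equal radius. Each cap spans a convex cone ${\mathcal C}\subset\K$, and $y+{\mathcal C}\subset{\mathcal C}$ for $y\in{\mathcal C}$.

For pairs $U=(u,P)$ and $V=(v,Q)$ put
$$|U|^2=|\nabla u|^2+|P|^2,\qquad \|U\|_E^2=\int_{D\cap E}|U|^2,$$
$$\B(U,V)=\int_D\big(\nabla u:\nabla v-P\dv v-Q\dv u-\kappa PQ\big).$$
The form $\B$ is symmetric. We call $U\in H^1(D\cap B)^n\times L^2(D\cap B)$ a \emph{null solution} in the ball $B$ if it solves \eqref{sys} in $D\cap B$ and $\eta u\in H^1_0(D)^n$ for all $\eta\in C_c^\infty(B)$. We use two standard facts.

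\medskip\noindent
{\bf (E) Energy solvability.} {\it For $x\in\overline D$ let $X_x$ be the space $H^1_0(D)^n\times L^2(D)$ with norm $\|\cdot\|_D$, where for $\kappa=0$ we impose the normalization $\int_{D\setminus B(x,1)}P=0$. For each $\ell\in X_x^*$ there is a unique $U\in X_x$ with $\B(U,\cdot)=\ell$ on $X_x$, and $\|U\|_D\le C\|\ell\|$ with $C$ independent of $x$.}

\medskip
For $\kappa>0$ this is the Lax--Milgram lemma, after changing the sign of $Q$. For $\kappa=0$ it is the usual weak theory of the Stokes system. That theory needs only that $\dv$ map $H^1_0(D)^n$ onto the $L^2$ functions of mean zero, which is true in bounded domains with the cone property (\cite[Section III.3]{G}, \cite[Theorem 4.1]{ADM}). In this case $\B$ is unchanged on $H^1_0(D)^n\times L^2(D)$ when constants are added to the pressures. Our normalization gives a norm uniformly equivalent to that of $L^2(D)/\R$, since $|D\setminus B(x,1)|\ge|D|/2$.

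\medskip\noindent
{\bf (R) Regularity away from the vertex.} {\it Let $y\in\overline D\setminus\{0\}$ and $0<R\le\min\{1,|y|/2\}$. A null solution $U$ in $B(y,R)$ is smooth on $\overline D\cap B(y,R)$, and $|U(y)|\le CR^{-n/2}\|U\|_{B(y,R)}$.}

\medskip
This is the local interior and boundary estimate for smooth domains (\cite{ADN}, \cite[Sections IV.4, IV.5]{G}). The constant is uniform because the boundaries of $R^{-1}(D-y)$ are uniformly smooth in the unit ball.

The next theorem removes the restriction $R\le|y|/2$ at the cost of the factor
$$\theta_R(y)=(1+R/|y|)^{1-\alpha}.$$

\begin{theorem}\label{local}
If $y\in\overline D\setminus\{0\}$, $0<R\le1$ and $U$ is a null solution in $B(y,R)$, then
$$|U(y)|\le C\,\theta_R(y)\,R^{-n/2}\|U\|_{B(y,R)} .$$
\end{theorem}

\begin{proof}
Let $H$ be the space of complex null solutions in $B(0,1)$, with norm $\|\cdot\|_{B(0,1)}$. It is a Hilbert space, since $\Lambda\int|u|^2\le\int|\nabla u|^2$ over $\K\cap B(0,1)$. The dilations
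$$T_rU(x)=\big(r^{-1}u(rx),P(rx)\big),\qquad 0<r\le1,$$
act on $H$, are strongly continuous in $r$, and satisfy
$$T_rT_s=T_{rs},\qquad \|T_rU\|_H=r^{-n/2}\|U\|_{B(0,r)}.$$

The operator $T_{1/2}$ is compact. Indeed, take $\eta\in C_c^\infty(B(0,1))$ equal to $1$ on $B(0,1/2)$. For $U\in H$ the pair $\eta U$ lies in the complexification of $X_0$, and
$$\B(\eta U,V)=\int_D\big(P\nabla\eta-2(\nabla\eta\cdot\nabla)u-u\Delta\eta\big)\cdot v-\int_D(u\cdot\nabla\eta)\,Q .$$
If $\|U\|_H\le1$, the coefficient of $v$ is bounded in $L^2$ and that of $Q$ is bounded in $H^1_0$. By Rellich's theorem they range over precompact subsets of $H^{-1}$ and $L^2$. So $U\mapsto\eta U$ is compact by (E), and hence so is $T_{1/2}$.

Let $\zeta\ne0$ be an eigenvalue of $T_{1/2}$. Its eigenspace is finite-dimensional and invariant under the commuting operators $T_r$, so it contains a common eigenvector $U$. The eigenvalue of $T_r$ on $U$ is continuous and multiplicative in $r$, and thus equals $r^{\lambda-1}$ for some complex $\lambda$. This means that $U$ extends to a homogeneous solution in $\K$ with degrees $\lambda$, $\lambda-1$, smooth away from $0$ by (R). Since
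$$r^{\re\lambda-1+n/2}\|U\|_H=\|U\|_{B(0,r)}\to0\qquad(r\to0),$$
we have $\re\lambda>1-n/2$. Theorem \ref{strip} forces $\re\lambda>\alpha$, that is, $|\zeta|<2^{1-\alpha}$.

As $T_{1/2}$ is compact, its spectral radius is less than $2^{1-\alpha}$. By the spectral radius formula, $\|T_r\|\le Cr^{\alpha-1}$ for $r=2^{-j}$, and hence for all $r\le1$. After rescaling, every null solution in $B(0,s)$ satisfies
\begin{equation}\label{decay}
r^{-n/2}\|U\|_{B(0,r)}\le C(s/r)^{1-\alpha}s^{-n/2}\|U\|_{B(0,s)},\qquad 0<r\le s\le1 .
\end{equation}

If $R\le4|y|$, the theorem follows from (R) in $B(y,R/8)$. Otherwise
$$B(y,|y|/2)\subset B(0,2|y|)\subset B(0,R/2)\subset B(y,R),$$
and we apply (R) in the first ball and \eqref{decay} to the middle two.
\end{proof}

\section{Estimates for Green potentials}

We work with solutions whose source is spread over a ball, so that everything stays in the energy space. The following lemma converts bounds on a gradient into bounds on the function.

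\begin{lemma}\label{segment}
Let $w\in H^1_0(D)^n$, $x\in D$, $d=d(x)$ and $R>0$. If $|\nabla w|\le\theta_R$ in $D\cap B(x,2d)$, then $|w|\le Cd\,\theta_R(x)$ in $B(x,d)$.
\end{lemma}

\begin{proof}
Extended by zero, $w$ is locally Lipschitz in $B(x,2d)\setminus\{0\}$. Integrate $\nabla w$ along a segment in this set that starts outside $\overline D$. It suffices to see that the integral of $|y|^{\alpha-1}$ along the segment is at most $Cd|x|^{\alpha-1}$. If $|x|\ge4d$, then $|y|\ge|x|/2$ on the segment. If $|x|<4d$, the integral is at most $Cd^\alpha\le Cd|x|^{\alpha-1}$.
\end{proof}

Let $x\in D$ and $d=d(x)$, and take any vector field
\begin{equation}\label{source}
F\in C_c^\infty(B(x,d/2))^n,\qquad |F|\le d^{-n}.
\end{equation}
Its \emph{Green potential} is the pair $V=(v,Q)\in X_x$ such that
\begin{equation}\label{pot}
\B(V,W)=\int_DF\cdot w\qquad\text{for all }W=(w,S)\in H^1_0(D)^n\times L^2(D).
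\end{equation}
It exists by (E), since for $\kappa=0$ neither side changes when a constant is added to $S$. Thus $-\Delta v+\nabla Q=F$ and $\dv v+\kappa Q=0$. The pair $V$ is smooth in $D$ and is a null solution in each ball that misses the support of $F$. So Theorem \ref{local} and Lemma \ref{segment} give
\begin{equation}\label{rough}
|V(y)|+\frac{|v(y)|}{d(y)}\le C_{x,F}\,|y|^{\alpha-1},\qquad y\in D .
\end{equation}
We also need a bound that is uniform in $x$ and $F$.

\begin{theorem}\label{green}
If $\xi\in\partial D\setminus\{0\}$ and $\rho=|x-\xi|$, then
$$|V(\xi)|\le C\,(d/\rho)^\alpha\rho^{1-n}\,\theta_\rho(\xi).$$
\end{theorem}

\begin{proof}
Put $R=\rho/\diam D\le\min\{1,\rho/2\}$. Since $\rho\ge d$, the ball $B(\xi,R)$ meets neither $B(x,R)$ nor the support of $F$. By Theorem \ref{local} it is enough to prove that
\begin{equation}\label{dual}
I:=\|V\|_{B(\xi,R)}\le Cd^\alpha R^{1-n/2-\alpha}.
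\end{equation}
By (E) and Sobolev's inequality, $\|V\|_D\le C\|F\|_{L^{2n/(n+2)}}\le Cd^{1-n/2}$. This gives \eqref{dual} if $R\le4d$.

If $R>4d$, use (E) to find $W=(w,S)\in X_x$ with $\|W\|_D\le CI$ and
$$\B\big(W,(\varphi,\psi)\big)=\int_{D\cap B(\xi,R)}(\nabla v:\nabla\varphi+Q\psi)\qquad\text{for all }(\varphi,\psi)\in X_x .$$
All test pairs supported in $D\cap B(x,R)$ belong to $X_x$; this is the reason for the normalization in (E). Hence $W$ is a null solution in $B(x,R)$. Theorem \ref{local}, in balls of radius $R/2$, gives $|\nabla w|\le CIR^{-n/2}\theta_R$ in $D\cap B(x,2d)$. By the symmetry of $\B$, Lemma \ref{segment} and $|x|\ge d$,
$$I^2=\B(W,V)=\int_DF\cdot w\le CIR^{-n/2}d\,\theta_R(x)\le CIR^{-n/2}d^\alpha R^{1-\alpha}.$$
This is \eqref{dual}.
\end{proof}

\section{Solution of the $L^p$ Dirichlet problem}

Fix any $b>0$. For $z\in\partial D$ set
$$\Gamma(z)=\{y\in D:|y-z|<(1+b)d(y)\},\qquad u^*(z)=\sup_{\Gamma(z)}|u| .$$
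Any family of uniformly nontangential cones lies in these regions when $b$ is large.

\begin{definition}
A vector field $f\in L^p(\partial D)$ is admissible if $\kappa>0$, or if $\kappa=0$ and $\int_{\partial D}f\cdot N\,d\sigma=0$. A solution of the $L^p$ Dirichlet problem with data $f$ is a smooth solution $(u,P)$ of \eqref{sys} in $D$ such that $u^*\in L^p(\partial D)$ and, for almost every $z$, $u(y)\to f(z)$ as $y\to z$ in $\Gamma(z)$.
\end{definition}

The flux condition is the usual one forced by $\dv u=0$; it is left implicit in \cite{DM}. Put
$$p_0=\frac{n-1}{n-2+\alpha}\in(1,2).$$
For $1<q<\infty$ and $q'=q/(q-1)$, the inequality $q>p_0$ is equivalent to $(1-\alpha)q'<n-1$.

\begin{theorem}[Dindo\v{s}--Maz'ya]\label{main}
Let $\kappa\ge0$, let $D$ and $\alpha$ be as in Section 2, and let $p_0<p\le\infty$. For every admissible $f\in L^p(\partial D)$ the $L^p$ Dirichlet problem has a solution. It is unique, up to an additive constant in $P$ if $\kappa=0$, and
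$$\|u^*\|_{L^p(\partial D)}\le C\|f\|_{L^p(\partial D)} .$$
If $f$ is also continuous, then $u\in C(\overline D)$, $u=f$ on $\partial D$, and
$$\|u\|_{C(\overline D)}\le C\|f\|_{C(\partial D)}.$$
\end{theorem}

The proof rests on two lemmas. Taking the divergence in \eqref{sys} gives $(1+\kappa)\Delta P=0$. Hence $u$ is biharmonic and obeys the interior estimates
\begin{equation}\label{int}
d(x)^k|\nabla^ku(x)|\le C_k\,d(x)^{-n}\int_{B(x,d(x)/2)}|u|,\qquad k\ge0 .
\end{equation}

\begin{lemma}\label{exist}
Let $p_0<q<\infty$ and let $f\in L^q(\partial D)$ be admissible. There is a solution $(u,P)$ of \eqref{sys} in $D$ such that for all $x\in D$ and $c\in\R^n$, with $\rho_j=2^jd(x)$,
\begin{equation}\label{key}
|u(x)-c|\le C\sum_{j=0}^\infty2^{-j\alpha}\Big(\rho_j^{1-n}\int_{\partial D\cap B(x,2\rho_j)}|f-c|^q\,d\sigma\Big)^{1/q}.
\end{equation}
\end{lemma}

\begin{proof}
First let $f\in C^\infty(\R^n)^n$. By (E) there is a unique $U=(u,P)=(f,0)+U_0$ with $U_0\in X_0$ and $\B(U,\cdot)=0$ on $X_0$. If $\kappa=0$, admissibility gives also $\B(U,(0,1))=0$. So $\B(U,\cdot)$ vanishes on $H^1_0(D)^n\times L^2(D)$, and $U$ solves \eqref{sys}. The map $f\mapsto u$ is linear and preserves constants, so we may assume $c=0$.

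Let $F$ be as in \eqref{source} and let $V$ be its Green potential. In the identity $\B(V,U_0)+\B(V,(f,0))=0$, use \eqref{pot} for the first term and integrate the second by parts. The vertex contributes nothing, by \eqref{rough}, and we get
$$\int_DF\cdot u=-\int_{\partial D}(\partial_Nv-QN)\cdot f\,d\sigma .$$
Apply Theorem \ref{green} on each set $\{\rho_j\le|x-\xi|<2\rho_j\}$ and take the supremum over $F$. With \eqref{int} for $k=0$, this yields
$$|u(x)|\le C\sum_{j=0}^\infty2^{-j\alpha}\rho_j^{1-n}\int_{\partial D\cap B(x,2\rho_j)}\theta_{\rho_j}|f|\,d\sigma .$$
Since $(1-\alpha)q'<n-1$, for every $\rho>0$ we have
$$\int_{\partial D\cap B(x,2\rho)}\theta_\rho^{q'}d\sigma\le C\rho^{n-1}+C\int_{\partial D\cap B(0,\rho)}(\rho/|\xi|)^{(1-\alpha)q'}d\sigma\le C\rho^{n-1}.$$
H\"older's inequality now gives \eqref{key}.

A general admissible $f$ is an $L^q$ limit of smooth fields $f_k$. If $\kappa=0$, we make them admissible by subtracting small multiples of the field $\xi\mapsto\xi$, whose flux is $n|D|$. By \eqref{key} and \eqref{int}, applied to differences, the solutions $u_k$ converge locally uniformly with all derivatives. By \eqref{sys} so do the pressures, after normalization at one point if $\kappa=0$. The limit satisfies \eqref{sys} and \eqref{key}.
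\end{proof}

\begin{lemma}\label{unique}
Let $p_0<p<\infty$. If $(u,P)$ solves the $L^p$ Dirichlet problem with $f=0$, then $u=0$.
\end{lemma}

\begin{proof}
Let $D_r=\{y\in D:d(y)<r\}$ and $L_r=D_{2r}\setminus D_r$. We have $\sigma\{z:y\in\Gamma(z)\}\ge C^{-1}d(y)^{n-1}$ and $\int_{\Gamma(z)\cap D_r}d(y)^{1-n}dy\le Cr$. So by Fubini's theorem every continuous $g$ on $D$ satisfies
\begin{equation}\label{layer}
\int_{D_r}|g|^p\le Cr\int_{\partial D}\ \sup_{\Gamma(z)\cap D_r}|g|^p\,d\sigma(z),\qquad r>0.
\end{equation}
Put $G=|u|+d|\nabla u|+d^2|\nabla P|$, with $d=d(y)$. By \eqref{int} and $\nabla P=\Delta u$, we have $\|G\|_{L^p(D_r)}\le C\|u\|_{L^p(D_{2r})}$. By \eqref{layer} and dominated convergence, $m(r)=r^{-1/p}\|G\|_{L^p(D_r)}$ is therefore bounded on $(0,\infty)$ and tends to $0$ as $r\to0$.

To estimate $P$ itself we use the cone property. There are $h>0$ and finitely many unit vectors such that, for each $y\in D$, one of these vectors $e$ satisfies $y+se\in D$ and $d(y+se)\approx d(y)+s$ for $0\le s\le h$. For $y\in L_r$ we then have $y+se\in D_{2r+s}$ and
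$$|P(y)|\le C_P+C\int_0^h(r+s)^{-2}G(y+se)\,ds,$$
where $C_P$ bounds $|P|$ on a fixed compact subset of $D$. Apply Minkowski's inequality for each $e$ and replace $s$ by $rs$. This gives
$$r^{1-1/p}\|P\|_{L^p(L_r)}\le CC_Pr^{1-1/p}+C\int_0^\infty(1+s)^{1/p-2}\,m(2r+rs)\,ds,$$
which tends to $0$ as $r\to0$ because $p>1$. Consequently
\begin{equation}\label{small}
\big\|\,|u|+r|\nabla u|+r|P|\,\big\|_{L^p(L_r)}=o(r^{1/p}).
\end{equation}

Now let $F$ be as in \eqref{source}, with Green potential $V$. The vector field with components
$$J_k=u\cdot\partial_kv-v\cdot\partial_ku-Qu_k+Pv_k$$
has divergence $-F\cdot u$. Test this identity with $\min\{1,(d(y)/r-1)_+\}$. For small $r$, \eqref{rough} gives
$$\Big|\int_DF\cdot u\Big|\le\frac1r\int_{L_r}|J|\le\frac{C_{x,F}}{r}\int_{L_r}\big(|u|+r|\nabla u|+r|P|\big)|y|^{\alpha-1}dy .$$
On $\Gamma(z)$ we have $|z|\le(2+b)|y|$, and $|z|^{\alpha-1}\in L^{p'}(\partial D)$ because $p>p_0$. By \eqref{layer} with exponent $p'$, the norm of $|y|^{\alpha-1}$ in $L^{p'}(L_r)$ is $O(r^{1/p'})$. H\"older's inequality and \eqref{small} show that the right side above tends to $0$. Since $x$ and $F$ are arbitrary, $u=0$.
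\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{unique} gives uniqueness of $u$, also for $p=\infty$ since $\sigma(\partial D)<\infty$. The assertion about $P$ then follows from \eqref{sys}.

For existence, choose $q$ with $p_0<q<p$ and take the solution of Lemma \ref{exist}. If $x\in\Gamma(z)$, then $B(x,2\rho_j)\subset B(z,(3+b)\rho_j)$. So \eqref{key} with $c=0$ gives
$$u^*\le C\big({\mathcal M}(|f|^q)\big)^{1/q},$$
where ${\mathcal M}$ is the Hardy--Littlewood maximal operator on $\partial D$. It is bounded on $L^{p/q}(\partial D)$, and the $L^p$ estimate follows.

For almost every $z$, the quantity $r^{1-n}\int_{\partial D\cap B(z,r)}|f-f(z)|^qd\sigma$ is bounded in $r$ and tends to $0$ as $r\to0$, by Lebesgue's differentiation theorem. For such $z$ take $c=f(z)$ in \eqref{key} and let $x\to z$ in $\Gamma(z)$. The $j$th term is $O(2^{-j\alpha})$ and tends to $0$. Hence $u(x)\to f(z)$.

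If $f$ is continuous, then for every $z\in\partial D$, including the vertex, and every $x\in D$, the $j$th term is at most
$$C2^{-j\alpha}\sup_{\partial D\cap B(x,2\rho_j)}|f-f(z)|.$$
So $u(x)\to f(z)$ as $x\to z$ in $D$, and $u$ extends continuously to $\overline D$. Finally, \eqref{key} with $c=0$ gives $|u|\le C\max|f|$.
\end{proof}

\end{document}
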